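# Boundary Estimates for the Long-Range Ising Model in Lipschitz Graph Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha\in(0,2)$ and $d>2\alpha$. We consider the Ising model with couplings $|x-y|^{-d-\alpha}$ and free boundary on the lattice points of a domain above a Lipschitz graph. We prove matching upper and lower bounds for the magnetization at every site, on both sides of the critical point, and for the critical two-point function. In each case the boundary enters through the positive harmonic function of the killed symmetric $\alpha$-stable process. For a half-space this gives the surface exponents $\beta_1=1$, $\delta_1=3/2$ and $\gamma_1=1/2$, and it also determines the exponents at the tip of a cone. No small parameter is required.

## 1. Introduction and setup

The bulk critical exponents of the long-range Ising model above its upper critical dimension were predicted in [FMN] and established in [AF2]. This paper determines the critical behavior of the same model at a free boundary.

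For nearest-neighbor interactions, the physical theory of surfaces and edges is described in [Di, Ca], and the planar half-plane model was solved in [MW]. The surface phase diagram in higher dimensions is studied in [FP, GLMX]. Half-space exponents of high-dimensional percolation were obtained in [CH]. For long-range interactions, the model on a half-line has a phase transition [Dy, JOP], and its critical point was recently shown to equal that of the line when $\alpha<1$ [BJO]. These last results give no rate at which the boundary spin orders. To our knowledge, no boundary exponent of the long-range model has been determined before.

We fix an integer $d\ge1$ and $\alpha\in(0,2)$ with $d>2\alpha$. Put $J(x)=|x|^{-d-\alpha}$ for $x\in\mathbb Z^d\setminus\{0\}$ and $J(0)=0$. For finite $\Lambda\subset\mathbb Z^d$, $\beta>0$ and $h\ge0$, let $\langle\cdot\rangle_\Lambda$ be the probability on $\{\pm1\}^\Lambda$ with weight
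$$\exp\Big(\beta\sum_{\{u,v\}\subset\Lambda}J(u-v)\sigma_u\sigma_v+h\sum_{u\in\Lambda}\sigma_u\Big).$$
For infinite $\Lambda$, correlations are defined as increasing limits along finite subsets. We write $m_\Lambda(x)=m_\Lambda(x;\beta,h)=\langle\sigma_x\rangle_\Lambda$, and $G_\Lambda(x,y)$ for $\langle\sigma_x\sigma_y\rangle_\Lambda$ at $h=0$. When $\Lambda=\mathbb Z^d$ we write $m(\beta,h)$, $G(x-y)$ and $\chi=\sum_xG(x)$. Let $\beta_c$ be the critical point on $\mathbb Z^d$, and set
$$t=\beta-\beta_c,\qquad \xi=(|t|+h^{2/3})^{-1/\alpha}\in(0,\infty],\qquad M=\sqrt{t^+}+h\xi^\alpha ,$$
where $M$ is used only for $h>0$. We always assume $|t|\le\beta_c/2$.

The interaction $J$ is a positive mixture of Yukawa potentials, so it is reflection positive [FILS]. We use the following known bulk estimates. Part (i) is from [ABF, AG, AF1, AF2]. Part (ii) is the infrared bound, combined with the Messager–Miracle-Solé inequality for the pointwise statement; see [FILS, AF2, P].

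**Theorem 1.1.** (i) *For $t<0$ we have $\chi\le C/|t|$, and $\chi\to\infty$ as $t\uparrow0$. Also $m(\beta_c,h)\le Ch^{1/3}$.*

(ii) *For $t\le0$ we have $G(x)\le C(1+|x|)^{\alpha-d}$. For $h>0$ and $R\ge1$,*
$$\sum_{|x|\le R}\langle\sigma_0\sigma_x\rangle_{\mathbb Z^d}\le C\big(R^\alpha+m(\beta,h)^2R^d\big).$$

The next consequence is proved at the end of this section.

**Proposition 1.2.** *For $h>0$, $m(\beta,h)\le CM\le 2C\xi^{-\alpha/2}$.*

Let $e$ be a unit vector and let $\delta:\mathbb R^d\to\mathbb R$ satisfy, for some $\kappa\in(0,1/4]$,
$$\delta(x+le)=\delta(x)+l\quad(l\in\mathbb R),\qquad |\delta(x)-\delta(y)|\le\frac{|x-y|}{4\kappa}.$$
We call $D=\{\delta>0\}$ a *Lipschitz graph domain*. Half-spaces and open convex cones other than $\mathbb R^d$ are examples. There is a continuous function $s$ on $\mathbb R^d$ that vanishes off $D$, is positive in $D$, and is harmonic in $D$ for the rotationally symmetric $\alpha$-stable process. It is the Martin kernel with pole at infinity [BKK]. Define
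$$\pi_R(x)=\frac{s(x+e)}{s(x+Re)},\qquad x\in D,\ R\ge1 .$$
Our main results are the following two theorems.

**Theorem 1.3.** *Let $D$ be a Lipschitz graph domain and $\Lambda=D\cap\mathbb Z^d$. There are $\varepsilon_0>0$ and $C\ge1$ such that for all $|t|\le\varepsilon_0$, $0<h\le\varepsilon_0$ and $x\in\Lambda$,*
$$C^{-1}M\,\pi_\xi(x)\le m_\Lambda(x;\beta,h)\le CM\,\pi_\xi(x).$$

**Theorem 1.4.** *In the same setting, at $\beta=\beta_c$, for all distinct $x,y\in\Lambda$,*
$$G_\Lambda(x,y)\asymp|x-y|^{\alpha-d}\,\pi_{|x-y|}(x)\,\pi_{|x-y|}(y).$$

If $D$ is a cone with vertex $0$, then $s$ is homogeneous of some degree $\gamma\in(0,\alpha)$ [BB].

**Corollary 1.5.** *Let $D$ be such a cone and fix $x\in\Lambda$. Then, with constants that also depend on $x$,*
$$m_\Lambda(x;\beta,0+)\asymp t^{\frac12+\frac\gamma\alpha}\ \ (t\downarrow0),\qquad m_\Lambda(x;\beta_c,h)\asymp h^{\frac13+\frac{2\gamma}{3\alpha}}\ \ (h\downarrow0),$$
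$$\sum_yG_\Lambda(x,y)\asymp|t|^{\frac\gamma\alpha-1}\ \ (t\uparrow0).$$

**Remark 1.6.** (i) For $D=\{x_d>0\}$ we have $s(x)=(x_d^+)^{\alpha/2}$, so $\pi_R(x)\asymp(1\wedge x_d/R)^{\alpha/2}$ on $\Lambda$. The three quantities in Corollary 1.5 are then of order $t$, $h^{2/3}$ and $|t|^{-1/2}$. This is the meaning of $\beta_1=1$, $\delta_1=3/2$ and $\gamma_1=1/2$. Critical correlations along the boundary decay like $|x-y|^{-d}$.

(ii) The case $d=1$, $\alpha<1/2$ is included. The end spin of the one-sided Dyson chain has spontaneous magnetization of order $\beta-\beta_c$, and $G_\Lambda(1,n)\asymp n^{\alpha/2-1}$ at criticality.

(iii) The bound in Theorem 1.4 has the form of the Green function estimate for the killed stable process [J]. We do not obtain asymptotic amplitudes, and we do not treat $d\le2\alpha$ or $\alpha\ge2$.

The obstacle in the proof is that a boundary exponent is sensitive to constants. Adding a potential $c\,\delta^{-\alpha}$ to the fractional Laplacian changes the decay rate, so an inequality that loses a fixed factor at each scale is of no use. We split the interaction at a length slightly below the distance to the boundary. We then show that the Simon–Lieb inequality [S, L] for this splitting is an equality up to a polynomially small relative error. This yields a nonlocal equation whose potential is $O(\delta^{-\alpha-\eta}+\xi^{-\alpha})$ for some $\eta>0$, and we study that equation with barriers. A separate block-spin argument supplies the factor $\sqrt t$.

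Several of the tools have predecessors. Reversed Simon–Lieb inequalities and effective random walks are used in [DP, DMPS, PS], and the conditioning on current clusters goes back to [A, AG]. Truncation by edge length is the basis of Hutchcroft's analysis of long-range percolation [H]. Our barriers correct a harmonic function by a term of definite sign, and they pay for a cut-off with long jumps. Both devices come from the potential theory of jump processes; see [BBC] and [CKS, Section 2].

Constants $c,C$ may change from line to line and depend only on $d,\alpha,e,\kappa$. Numbered constants keep their values. We write $f\asymp g$ if $cg\le f\le Cg$. Balls $B(x,R)$ are open, and
$$p_r(x):=r^\alpha(r+|x|)^{-d-\alpha}.$$
We use the Griffiths, GHS and Lebowitz inequalities freely; see [FFS].

**Proof of Proposition 1.2.** For $t\le0$, GHS and Griffiths give $m\le\chi h\wedge m(\beta_c,h)\le Ch\xi^\alpha$. For $t>0$, integrating the GHS bound $\partial_\beta m\le\|J\|_1m\,\partial_hm$ gives $m(\beta,h)\le m(\beta_c,h+t\|J\|_1m(\beta,h))$. Hence $m^3\le C(h+tm)$, and $m\le C(\sqrt t+h^{1/3})\le CM$. Finally, $|t|\le\xi^{-\alpha}$ and $h\le\xi^{-3\alpha/2}$ give $M\le2\xi^{-\alpha/2}$. ∎

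## 2. Preliminary estimates

For a ferromagnet in zero field and $S\subset\Lambda$, we have the standard bound
$$G_\Lambda(x,u)-G_{\Lambda\setminus S}(x,u)\le\sum_{z\in S}G_\Lambda(x,z)G_\Lambda(z,u),\tag{2.1}$$
where $G_{\Lambda\setminus S}(x,u)=0$ if $x$ or $u$ lies in $S$. Indeed, by the switching lemma the left side is at most the weight of double currents with sources $x,u$ in which $x$ is connected to $S$. The weight of those connecting $x$ to a given $z$ is $G_\Lambda(x,z)G_\Lambda(z,u)$.

Consider a ferromagnet on a finite set $\Lambda$ with fields $h_a\ge0$ and couplings $K^0+K'$, where $K^0,K'\ge0$. Let $G^0_\Lambda$ be the two-point function for the couplings $K^0$ in zero field, and put
$$\Psi_z=\sum_{a\in\Lambda}G^0_\Lambda(z,a)\Big(h_a+\sum_{b\in\Lambda}K'_{ab}\sigma_b\Big).$$

**Proposition 2.1.** *For every $x\in\Lambda$,*
$$0\le\langle\Psi_x\rangle-\langle\sigma_x\rangle\le\sum_{z\in\Lambda}G^0_\Lambda(x,z)\langle\sigma_z\Psi_z^2\rangle .$$

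**Proof.** Add a ghost vertex $g$ with $K'_{ag}=h_a$, and let $\langle\cdot\rangle^*$ be the zero-field state on $\Lambda\cup\{g\}$. Then $\Psi_z=\sum_{a,b}G^0_\Lambda(z,a)K'_{ab}\sigma_b$, where $b$ may now equal $g$. Regard the $K^0$-edges and the $K'$-edges as distinct parallel edges.

Let $\mathbf n$ be a current on all edges, with values $n'_{ab}$ on the $K'$-edges. Let $\mathbf n_0$ be a current on the $K^0$-edges. With the usual weights $w$ and sourceless partition functions $Z^0,Z$, write
$$\Sigma_{B,A}[\Xi]=\frac1{Z^0Z}\sum_{\partial\mathbf n_0=B,\ \partial\mathbf n=A}w(\mathbf n_0)w(\mathbf n)\,\Xi .$$
We abbreviate $\{a\}\triangle\{b\}$ to $ab$. Let $\mathcal C_z\subset\Lambda$ be the cluster of $z$ formed by the $K^0$-edges on which $\mathbf n_0+\mathbf n>0$, and put
$$\nu_z=\sum_{a\in\mathcal C_z}\ \sum_{b\in\Lambda\cup\{g\}}n'_{ab}.$$
Since $K^0$-edges contribute an even amount to the total degree of $\mathcal C_z$,
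$$\nu_z\equiv|\partial\mathbf n\cap\mathcal C_z|\pmod 2.\tag{2.2}$$

The switching lemma for a subgraph [ADS, Lemma 2.2] states that $\Sigma_{\emptyset,A}[\Xi\mathbf 1_{a\in\mathcal C_z}]=\Sigma_{za,A\triangle za}[\Xi]$ for functions $\Xi$ of $\mathbf n_0+\mathbf n$. Lowering $n'_{ab}$ by one changes no cluster and turns the factor $n'_{ab}$ into $K'_{ab}$. Hence for every even set $A$,
$$\Sigma_{\emptyset,A}[\nu_z]=\sum_{a,b}K'_{ab}\,\Sigma_{\emptyset,A\triangle ab}[\mathbf 1_{a\in\mathcal C_z}]=\langle\sigma_A\sigma_z\Psi_z\rangle^*.\tag{2.3}$$
Take $A=xg$ and $z=x$. Then $\nu_x$ is odd by (2.2), so $\langle\sigma_x\rangle=\Sigma_{\emptyset,xg}[1]\le\Sigma_{\emptyset,xg}[\nu_x]=\langle\Psi_x\rangle$.

For the other inequality, the same two operations give
$$\langle\sigma_x\rangle\ge\Sigma_{\emptyset,xg}[\nu_x\mathbf 1_{\nu_x=1}]=\sum_{u,v}K'_{uv}\,\Sigma_{xu,vg}[\mathbf 1_{\nu_x=0,\ v\notin\mathcal C_x}].$$
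By (2.2), the condition $v\notin\mathcal C_x$ follows from $\nu_x=0$. Let $T=\{z\in\Lambda:\nu_z\ge1\}$. On $\{T=S\}$, no $K^0$-edge between $S$ and $\Lambda\setminus S$ carries current. Moreover, this event does not depend on the values of $\mathbf n_0$ inside $\Lambda\setminus S$. Summing over those values, and then using (2.1), we obtain
$$\begin{aligned}\Sigma_{xu,vg}[\mathbf 1_{x\notin T}]&=\Sigma_{\emptyset,vg}\big[G^0_{\Lambda\setminus T}(x,u)\big]\\&\ge G^0_\Lambda(x,u)\langle\sigma_v\sigma_g\rangle^*-\sum_zG^0_\Lambda(x,z)G^0_\Lambda(z,u)\,\Sigma_{\emptyset,vg}[\nu_z].\end{aligned}$$
Insert (2.3), multiply by $K'_{uv}$, and sum over $u,v$. ∎

Define
$$q_\Lambda=\sup_z\big(2\langle\sigma_z\Psi_z\rangle+\langle\Psi_z^2\rangle\big).$$
Lebowitz' inequality on the ghost graph, together with $\langle\sigma_z\rangle\le\langle\Psi_z\rangle$, gives $\langle\sigma_z\Psi_z^2\rangle\le q_\Lambda\langle\Psi_z\rangle$.

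For any $\Lambda\subset\mathbb Z^d$, call a pair of functions $(F,f)$, extended by zero off $\Lambda$, *admissible* in either of the following cases:

(a) $0<h\le1$, $f=h\mathbf 1_\Lambda$ and $F=m_\Lambda$;

(b) $h=0$, $f\ge0$, and $F=\sum_yG_\Lambda(\cdot,y)f(y)$ is bounded.

In both cases $f\le2F$, and in matrix notation
$$F\le\psi\le F+q_\Lambda G^0_\Lambda\psi,\qquad\text{where }\psi:=G^0_\Lambda(K'F+f).\tag{2.4}$$
For finite $\Lambda$, case (a) follows directly from Proposition 2.1. Case (b) follows by using the field $\epsilon f$ and letting $\epsilon\downarrow0$. Infinite $\Lambda$ is handled by monotone convergence.

In particular, $G_\Lambda\le G^0_\Lambda+G^0_\Lambda K'G_\Lambda$. For translation invariant couplings write $\widehat w(\theta)=\sum_xw(x)\cosh(\theta x_1)$. Multiply the last inequality by $\exp(\theta(y_1-x_1))$, sum over $y$ and maximize over $x$ in a finite set. This gives
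$$1/\widehat G(\theta)\ge1/\widehat{G^0}(\theta)-\widehat{K'}(\theta).\tag{2.5}$$

We now split $\beta J$ into
$$K^0_r=\beta(J-r^{-d-\alpha})^+\qquad\text{and}\qquad K'_r=\beta(J\wedge r^{-d-\alpha}).$$
Let $G_r$ be the zero-field two-point function of $K^0_r$ on $\mathbb Z^d$, and put
$$\chi_r=\sum_xG_r(x),\qquad\lambda_r=\sum_xK'_r(x)\asymp r^{-\alpha},\qquad\mu_r=\frac1{\chi_r}-\lambda_r,\qquad P_r=G_r*K'_r .$$

**Lemma 2.2.** *There are $r_0,c_0,\tau>0$ such that the following hold for $r\ge r_0$ and $|t|\le c_0r^{-\alpha}$.*

(i) *$|\mu_r|\le C(|t|+r^{\alpha-d})$ and $\chi_r\asymp r^\alpha$.*

(ii) *$\mu_r\le-ct$ if $t\ge0$.*

(iii) *$\sum_xG_r(x)\exp(\tau|x|/r)\le C\chi_r$.*

(iv) *$P_r\asymp p_r$.*

**Proof.** (i) First let $\beta_c/2\le\beta<\beta_c$, and put $\omega=\chi_r\lambda_r$. Apply (2.4) on $\mathbb Z^d$ with $f=1$, so that $F=\chi$ and $\psi=\omega\chi+\chi_r$. Theorem 1.1(ii) gives $\|K'_r*G\|_\infty\le Cr^{-d}$, and so $q:=q_{\mathbb Z^d}\le C(2+\omega)\chi_rr^{-d}$. Since (2.4) implies $\omega(1-q\chi_r)\le1$, we get
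$$\omega\le1+C\omega^3(1+\omega)r^{2\alpha-d}.$$
For large $r$ this excludes $\omega=2$. Now $\omega$ is continuous in $\beta$ by (2.5), and $\omega<1$ at $\beta_c/2$ when $r$ is large. Hence $\omega\le1+Cr^{2\alpha-d}$ on the whole interval. The first inequality in (2.4) gives $\omega\ge1-\chi_r/\chi$. Letting $\beta\uparrow\beta_c$, we conclude that
$$-Cr^{\alpha-d}\le\mu_r(\beta_c)\le0.\tag{2.6}$$
By (2.5), $1/\chi_r$ changes by at most $\|J\|_1|t|$ between $\beta_c$ and $\beta$. This proves (i).

(ii) The Aizenman–Graham inequality [AG], with two of its four points placed at the origin, states that in the model $K^0_r$
$$\begin{aligned}2G_r(x)G_r(y)\le{}&\sum_{u,v}K^0_r(u-v)G_r(v)^2\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle\\&+G_r(x-y)\big(G_r(x)^2+G_r(y)^2\big).\end{aligned}$$
Here the semicolon denotes covariance. Summing over $x,y$ gives $\chi_r^2\le\|G_r\|_2^2\,\partial_\beta(\beta\chi_r)$.

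The Simon–Lieb inequality between $\beta_c$ and $\beta$, followed by Young's inequality, gives
$$\|G_r\|_2\le\|G_{\beta_c}\|_2(1+t\|J\|_1\chi_r)\le C,$$
where we used $d>2\alpha$. Thus $\partial_\beta(\beta\chi_r)^{-1}\le-c$. Since $\mu_r/\beta=(\beta\chi_r)^{-1}-\lambda_r/\beta$ and $\lambda_r/\beta$ does not depend on $\beta$, (ii) follows from (2.6).

(iii) Let $\beta=\beta_c$. We prove by induction that $\widehat G_r(a/r)\le2\chi_r$ for some $a\in(0,1]$ and all $r\ge r_1$. Suppose this holds at $r'=r/A$. From $\cosh(u/A)-1\le A^{-2}(\cosh u-1)$ we get $\widehat G_{r'}(a/r)\le(1+A^{-2})\chi_{r'}$.

The increment $K^0_r-K^0_{r'}$ has mass $\lambda_{r'}-\lambda_r$, is supported in $B(0,r)$, and is at most $\beta J$. So (2.5) and (2.6) give
$$\begin{aligned}\frac1{\widehat G_r(a/r)}&\ge\frac{1-A^{-2}}{\chi_{r'}}-\lambda_{r'}+\lambda_r-Ca^2r^{-\alpha}\\&\ge\lambda_r-C(r/A)^{\alpha-d}-C(A^{\alpha-2}+a^2)r^{-\alpha}.\end{aligned}$$
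Choose $A$ large, then $r_1$ large, then $a$ small. The right side is then at least $\lambda_r/2\ge1/(2\chi_r)$.

To start the induction on $[r_1,Ar_1]$, note that $G_r\le G_{Ar_1}$ there. The latter decays exponentially, because its model has finite range and finite susceptibility [S]. It therefore suffices to decrease $a$.

For $t>0$, (2.5) gives $1/\widehat G_r(a/r)\ge cr^{-\alpha}-Ct$. For $t<0$ we use monotonicity. Lattice symmetry now yields (iii) with $\tau=a/d$.

(iv) We have $K'_r\asymp r^{-\alpha}p_r$ away from the origin, and
$$p_r(x-u)\le(1+|u|/r)^{d+\alpha}p_r(x).\tag{2.7}$$
The upper bound follows from (iii). For the lower bound, (iii) shows that $G_r$ has mass at least $\chi_r/2$ in $B(0,Cr)$. Removing the point $u=x$ costs at most $1$. ∎

Fix
$$\varepsilon=\frac{d-2\alpha}{4d},\qquad\eta=\varepsilon\Big(1-\frac\alpha2\Big).$$
Given $\rho_0\le\rho\le\xi$, with $\rho_0$ a large constant, we always put $r=\rho^{1-\varepsilon}$. Then $r^{\alpha-d}\le\rho^{-\alpha-\eta}$ and $|t|r^\alpha\le\rho^{-\varepsilon\alpha}$, so Lemma 2.2 applies. Define
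$$k_\rho=P_r/\chi_r,\qquad\mathcal L_\rho w(x)=\sum_vk_\rho(v)\big(w(x+v)-w(x)\big).$$
The kernel $k_\rho$ is even, has mass $\lambda_r$, and satisfies $k_\rho(v)\asymp(r+|v|)^{-d-\alpha}$.

**Proposition 2.3.** *There is $C_1$ such that, with $V_\rho=C_1(\rho^{-\alpha-\eta}+\xi^{-\alpha})$, the following hold for all $\Lambda\subset\mathbb Z^d$, admissible $(F,f)$, $x\in\Lambda$ and $\rho_0\le\rho\le\xi$.*

(i) *$\mathcal L_\rho F(x)\ge-V_\rho F(x)-\sup_{B(x,\rho)}f$.*

(ii) *If $B(x,\rho)\cap\mathbb Z^d\subset\Lambda$ and $f$ is constant on this set, then*
$$\mathcal L_\rho F(x)+f(x)\le(\mu_r+Cq_\Lambda+C\rho^{-d})F(x)\le V_\rho F(x).$$

**Proof.** We first bound $q_\Lambda$. Use Griffiths' inequalities, Lemma 2.2(iv) and $p_r*p_r\le Cp_r$, and then apply Theorem 1.1(ii) on dyadic balls. With $m=m(\beta,h)$, this gives
$$q_\Lambda\le C\sum_bp_r(b)\langle\sigma_0\sigma_b\rangle_{\mathbb Z^d}+C(m^2+\chi_r^2h^2)\le C(r^{\alpha-d}+\xi^{-\alpha}).\tag{2.8}$$
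The last step uses Proposition 1.2. The case $h=0$ follows by letting $h\downarrow0$. In particular, $\chi_rq_\Lambda$ is small when $\rho_0$ is large.

Let $\bar\psi=P_r*F+G_r*f$, so that $\psi\le\bar\psi$, and let $f_1=f\mathbf 1_{B(x,\rho)^c}$. Since $\rho/r=\rho^\varepsilon$, Lemma 2.2(iii) gives $G_r+G_r*G_r\le C\rho^{-d}p_r$ outside $B(0,\rho)$. As $f\le2F$,
$$(G_r+G_r*G_r)*f_1(x)\le C\rho^{-d}P_r*F(x).\tag{2.9}$$
Thus $F(x)\le(1+C\rho^{-d})P_r*F(x)+\chi_r\sup_{B(x,\rho)}f$. Dividing by $\chi_r$ and using Lemma 2.2(i) proves (i).

For (ii), (2.1) and (2.4) give
$$\bar\psi(x)\le F(x)+\sum_{z\in\mathbb Z^d}G_r(x-z)\big(q_\Lambda+\mathbf 1_{z\notin\Lambda}\big)\bar\psi(z).$$
Put $Y=P_r*F(x)+\chi_rf(x)$. By (2.7),
$$\bar\psi(z)\le C(1+|z-x|/r)^{d+\alpha}Y+G_r*f_1(z).$$
Every $z\notin\Lambda$ has $|z-x|\ge\rho$. So by Lemma 2.2(iii) and (2.9), the sum above is at most $C(\chi_rq_\Lambda+\rho^{-d})Y$. Also $\bar\psi(x)\ge(1-C\rho^{-d})Y$. Therefore $Y\le(1+C\chi_rq_\Lambda+C\rho^{-d})F(x)$. Divide by $\chi_r$, and use (2.8) and Lemma 2.2(i). ∎

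## 3. Test functions

From now on $\Lambda=D\cap\mathbb Z^d$. Put
$$Lw(x)=\text{p.v.}\int\frac{w(x+z)-w(x)}{|z|^{d+\alpha}}\,dz,\qquad T_\rho w(x)=\int p_\rho(z-x)w(z)\,dz,$$
$$\|w\|_{x,\rho}=\rho^2\sup_{B(x,\rho)}|\nabla^2w|+|w(x)|+T_\rho|w|(x).$$
For $x\in\mathbb Z^d$, let $\bar w(x)$ be the average of $w$ over the unit cube centered at $x$.

**Lemma 3.1.** *If $\rho_0\le\rho\le\xi$, $x\in\mathbb Z^d$ and $w$ is $C^2$ in $B(x,\rho)$, then*
$$|\mathcal L_\rho\bar w(x)-\beta Lw(x)|\le C\rho^{-\alpha-\eta}\|w\|_{x,\rho}.$$

**Proof.** Extend $k_\rho$ to a function $\tilde k$ that is constant on unit cubes. We claim that
$$\big|\tilde k(z)-\beta|z|^{-d-\alpha}\big|\le C|z|^{-d-\alpha}\big(1\wedge r/|z|\big).$$
This is clear for $|z|\le4r$. Otherwise, write $k_\rho(v)$ as the average of $K'_r(v-u)$ under the probability $G_r(u)/\chi_r$. For $|u|\le|z|/2$, the mean value theorem bounds the error by $C(1+|u|)|z|^{-d-\alpha-1}$. Lemma 2.2(iii) controls both the average of this error and the remaining values of $u$. This proves the claim.

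Now
$$\mathcal L_\rho\bar w(x)=\int\tilde k(z)\big(w(x+z)-w(x)\big)dz+\lambda_r\big(w(x)-\bar w(x)\big).$$
The last term is at most $Cr^{-\alpha}\rho^{-2}\|w\|_{x,\rho}$ in absolute value. In the integral, use evenness and Taylor's formula on $|z|<\rho$, and bound $1\wedge r/|z|$ by $(r/|z|)^{1-\alpha/2}$ everywhere. The total error is at most $C(r/\rho)^{1-\alpha/2}\rho^{-\alpha}\|w\|_{x,\rho}$, as required. ∎

We recall some properties of $s$. We have $Ls=0$ in $D$. By the maximum principle, $s$ satisfies the sub-mean value inequality for the stable exit distribution of every ball in $\mathbb R^d$. Averaging the Poisson kernel of a ball over its radius, as in [B, BBy], gives
$$s(x)\le CT_\rho s(x)\quad\text{for all }x,\rho,\qquad T_\rho s(x)+\rho^2|\nabla^2s(x)|\le Cs(x)\quad\text{if }B(x,2\rho)\subset D.\tag{3.1}$$
For $x\in D$ we have $B(x+Re,4\kappa R)\subset D$, so (3.1) implies $s(x+Re)\asymp T_Rs(x)$. Consequently, for $A\ge1$ and $y\in B(x,AR)$,
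$$s(y)\le C_As(x+Re),\qquad\text{and}\qquad s(y)\ge c_As(x+Re)\ \text{ if }\delta(y)\ge R/A.\tag{3.2}$$
In particular, $\pi_{R'}\le C\pi_R\le C'$ for $R'\ge R\ge1$, and $\pi_{R'}\asymp\pi_R$ when $R'\asymp R$. Also $\|s\|_{x,\rho}\le Cs(x)$ for $\rho\le\kappa\delta(x)$.

The next lemma provides the correction term. It is essential that its constants do not depend on $N$.

**Lemma 3.2.** *There are $C_2,c>0$ such that for every $N\ge1$ there is a smooth function $u_N$ with the following properties.*

(i) *$0\le u_N\le C_2s$, $u_N=0$ on $\{\delta\le3N/4\}$, and $u_N\ge cs$ on $\{\delta\ge2N\}$.*

(ii) *$\|u_N\|_{x,\rho}\le Cs(x)$ for $x\in D$ and $\rho\le\kappa\delta(x)$.*

(iii) *$Lu_N(x)\ge cN^\eta\delta(x)^{-\alpha-\eta}s(x)$ if $\delta(x)\ge N/2$.*

**Proof.** Take a smooth probability density $\varphi$ supported in $B(0,\kappa)$, and put
$$s_l(x)=\int s(x-le-ly)\varphi(y)\,dy,\qquad u_N=\sum_{j\ge0}2^{-j\eta}s_{2^jN}.$$
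In the integral, $\delta(x-le-ly)$ differs from $\delta(x)-l$ by at most $l/4$. So $s_l=0$ on $\{\delta\le3l/4\}$, and the series is locally finite. By (3.2), $s_l\le Cs$ everywhere and $s_l\ge cs$ on $\{\delta\ge2l\}$.

Moreover, $|\nabla^2s_l|\le C\delta^{-2}s$ in $D$. To see this, differentiate $s$ where $\delta\ge2l$, and differentiate $\varphi$ where $3l/4\le\delta<2l$. This proves (i) and (ii).

Each $s_l$ inherits the sub-mean value inequality, so $Ls_l\ge0$. If $0<\delta(x)<l/2$, then $s_l$ vanishes near $x$, while $s_l\ge cs(x+le)\ge cs(x)$ on $B(x+3le,\kappa l)$. Hence $Ls_l(x)\ge cl^{-\alpha}s(x)$. For (iii), keep only the term with $2\delta(x)<2^jN\le4\delta(x)$. ∎

Finally, for a center $y$ and a radius $R$, we use the cut-off $\zeta(v)=1\wedge(|v-y|^2/R^2)$. For $x\in B(y,R)$ we have $\zeta(x+v)+\zeta(x-v)-2\zeta(x)\le2(1\wedge|v|^2/R^2)$. Therefore
$$\mathcal L_\rho\zeta(x)\le CR^{-\alpha}.\tag{3.3}$$

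## 4. Upper bound estimates near the boundary

**Proposition 4.1.** *There are $R_1,c_1>0$ such that for admissible $(F,f)$, $x_0\in\Lambda$ and $R_1\le R\le c_1\xi$,*
$$F(x_0)\le C\pi_R(x_0)\,\mathcal M,\qquad\mathcal M:=\sup_{B(x_0,3R)}(F+R^\alpha f)+\sum_vp_R(v-x_0)F(v).$$

**Proof.** Let $N\ge\rho_0/\kappa$ be a large constant to be fixed, and let $R\ge N$. Put $s_0=s(x_0+Re)$ and $U=\Lambda\cap B(x_0,R)$. For $x\in U$, set $\hat\delta=\delta(x)+N$ and $\rho=\kappa(\hat\delta\wedge R)$. Operators evaluated at $x$ use this value of $\rho$. Define
$$w(z)=\big((C_2+1)s-u_N\big)(z+Ne)\,\mathbf 1_{B(x_0,2R)}(z).$$
Before truncation, this function is at least $s(\cdot+Ne)$, and hence at least $cs_0$ on $B(x_0+3Re,\kappa R)$. The truncation removes that ball. So by Lemma 3.2, for $x\in U$,
$$Lw(x)\le-cN^\eta\hat\delta^{-\alpha-\eta}s(x+Ne)-cR^{-\alpha}s_0 .$$
Also $\bar w(x)+\|w\|_{x,\rho}\le Cs(x+Ne)\le Cs_0$. By Lemma 3.1,
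$$(\mathcal L_\rho+V_\rho)\bar w(x)\le\beta Lw(x)+C\big(\hat\delta^{-\alpha-\eta}+R^{-\alpha-\eta}+\xi^{-\alpha}\big)s(x+Ne).$$
For $N$ and $R_1$ large and $c_1$ small, we obtain
$$(\mathcal L_\rho+V_\rho)\bar w(x)\le-cR^{-\alpha}s_0.\tag{4.1}$$

Next let $\zeta$ be the cut-off centered at $x_0$. We claim that, for large $N$,
$$(\mathcal L_\rho+V_\rho)(\zeta\mathbf 1_\Lambda)(x)\le CR^{-\alpha},\qquad x\in U.\tag{4.2}$$
If $\hat\delta\ge R$, then $V_\rho\le CR^{-\alpha}$ and (3.3) suffices. Suppose $\hat\delta<R$. The ball $B(x-2\hat\delta e,\kappa\hat\delta)$ misses $D$. On this ball $\zeta\ge\zeta(x)/2-9\hat\delta^2/R^2$, because $\sqrt\zeta$ is $R^{-1}$-Lipschitz. Hence
$$\sum_{v\notin\Lambda}k_\rho(v-x)\zeta(v)\ge c\hat\delta^{-\alpha}\zeta(x)-CR^{-\alpha}.$$
Since $V_\rho\le CN^{-\eta}\hat\delta^{-\alpha}+CR^{-\alpha}$, (4.2) follows from (3.3). We now fix $N$.

By (4.1) and (4.2), for a small constant $c'>0$ the function $\Phi=\bar w/s_0+c'\zeta\mathbf 1_\Lambda$ satisfies $(\mathcal L_\rho+V_\rho)\Phi\le-cR^{-\alpha}$ on $U$. It is nonnegative, positive on $U$, and at least $c'$ on $\Lambda\setminus U$.

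Let $F_1=F\mathbf 1_{B(x_0,2R)}$. Proposition 2.3(i) gives $(\mathcal L_\rho+V_\rho)F_1\ge-CR^{-\alpha}\mathcal M$ on $U$. Let $\theta$ be the maximum of $F_1/\Phi$ on the finite set $\Lambda\cap B(x_0,2R)$.

If the maximum is attained outside $U$, then $\theta\le\mathcal M/c'$. If it is attained at $x\in U$, then $\theta\Phi-F_1$ is nonnegative and vanishes at $x$. So
$$0\le(\mathcal L_\rho+V_\rho)(\theta\Phi-F_1)(x)\le(-c\theta+C\mathcal M)R^{-\alpha}.$$
In either case $\theta\le C\mathcal M$. Finally, $\zeta(x_0)=0$, so $\Phi(x_0)\le Cs(x_0+Ne)/s_0\le C\pi_R(x_0)$ by (3.2). ∎

## 5. Lower bound estimates near the boundary

**Proposition 5.1.** *There is $R_2$ such that the following holds. Let $(F,f)$ be admissible, $x_0\in\Lambda$ and $R_2\le R\le\xi$. If $f$ is constant on $\Lambda\cap B(x_0,3R)$, then*
$$F(x_0)\ge c\,\pi_R(x_0)\,\mathcal N,\qquad\mathcal N:=R^\alpha f(x_0)+\sum_{|v-x_0|\ge3R}p_R(v-x_0)F(v).$$

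**Proof.** Let $N\ge2\rho_0/\kappa$ be a large constant and let $R\ge4N$. Choose a lattice point $x_1$ nearest to $x_0+3Ne$. Put
$$s_0=s(x_0+Re),\qquad w=u_N\mathbf 1_{B(x_1,2R)},\qquad U=\{x\in\Lambda\cap B(x_1,R):\delta(x)>N/2\}.$$
For $x\in U$ we use $\rho=\kappa(\delta(x)\wedge R)$, so that $B(x,\rho)\subset D\cap B(x_0,3R)$. Lemma 3.2 and $T_Rs(x_0)\le Cs_0$ give
$$Lw(x)\ge cN^\eta\delta(x)^{-\alpha-\eta}s(x)-CR^{-\alpha}s_0 .$$
Also $\bar w(x)+\|w\|_{x,\rho}\le Cs(x)\le Cs_0$. By Lemma 3.1 and $R\le\xi$, we can fix $N$ so large that
$$(\mathcal L_\rho-V_\rho)\bar w\ge-CR^{-\alpha}s_0\quad\text{on }U.$$

Let $\zeta$ be the cut-off centered at $x_1$, and set $\Phi=(\bar w-\|w\|_\infty\zeta)/s_0$. Note that $\|w\|_\infty\le Cs_0$. The function $\bar w$ vanishes where $\delta\le N/2$, so $\Phi\le0$ off $U$. By (3.3), $(\mathcal L_\rho-V_\rho)\Phi\ge-CR^{-\alpha}$ on $U$.

Now let $F_1=F\mathbf 1_{B(x_0,3R)}$. By Proposition 2.3(ii), for $x\in U$,
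$$(\mathcal L_\rho-V_\rho)F_1(x)\le-f(x_0)-\sum_{|v-x_0|\ge3R}k_\rho(v-x)F(v)\le-cR^{-\alpha}\mathcal N .$$
Thus, for a small constant $c'>0$, the function $H=F_1-c'\mathcal N\Phi$ is nonnegative off $U$ and satisfies $(\mathcal L_\rho-V_\rho)H\le0$ on $U$. At a negative minimum of $H$ this expression would be positive. Hence $H\ge0$.

The unit cube at $x_1$ lies in $\{\delta\ge2N\}$. So Lemma 3.2(i) and (3.2) give
$$F(x_1)\ge c\,\mathcal N\,s(x_1)/s_0\ge c\,\mathcal N\,\pi_R(x_0).$$
By Griffiths' inequalities, $F(x_0)\ge\tanh(\beta J(x_1-x_0))F(x_1)\ge cF(x_1)$. ∎

## 6. Magnetization estimates

For $t>0$, we still need to show that the model in $D$ is magnetized to order $\sqrt t$ at depth $t^{-1/\alpha}$. We use a form of Wells' inequality (see [MSW]) and include its short proof.

**Lemma 6.1.** *Let $X$ be a bounded symmetric random variable with $\mathbb EX^2=2b^2$, $b>0$. In a finite pair ferromagnet with nonnegative field, replacing the single-spin law of $X$ by the uniform law on $\{\pm b\}$ does not increase the mean of any spin.*

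**Proof.** Let $X'$ be independent of $X$ and uniform on $\{\pm b\}$. Duplicate the system and expand in sums and differences of spins, as in Ginibre's argument. It then suffices to show that $\mathbb E[(X+X')^n(X-X')^j]\ge0$ for all $n,j\ge0$.

By symmetry, we need only consider odd $n\ge j$ with $j$ odd. The expectation equals $\mathbb E[Y^jg(X)]$, where $Y=X^2-b^2$ and $2g(u)=(u+b)^{n-j}+(u-b)^{n-j}$. Since $g$ is nondecreasing in $|u|$, this is at least $g(b)\mathbb EY^j$. As $\mathbb EY=b^2$ and $Y\ge-b^2$, Jensen's inequality gives $\mathbb E(Y^+)^j\ge b^{2j}\ge\mathbb E(Y^-)^j$. ∎

**Proposition 6.2.** *There is $A\ge1$ such that the following holds for small $t>0$, with $\ell=t^{-1/\alpha}$. For all $h>0$ and all $y\in\mathbb R^d$ with $\delta(y)\ge A\ell/\kappa$,*
$$\sum_{v\in B(y,3A\ell)\cap\Lambda}m_\Lambda(v)\ge c\sqrt t\,\ell^d .$$

**Proof.** *Step 1.* We work first in $Q=B(0,2A\ell)\cap\mathbb Z^d$ at zero field, with $\rho=\ell$ and $r=\ell^{1-\varepsilon}$. Let $f=\mathbf 1_Q$ and $F=G_Qf$, so that $F>0$ on $Q$. Since $\ell^{-d}=o(t)$, Proposition 2.3(ii) and Lemma 2.2(ii) give
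$$-\mathcal L_\ell F\ge(ct-Cq_Q)F\quad\text{on }B(0,A\ell)\cap\mathbb Z^d.$$
Let $\vartheta(x)=(1-|x|/(A\ell))^+$. Multiply by $\vartheta^2/F$, sum, and use
$$\vartheta(x)^2\frac{F(v)}{F(x)}+\vartheta(v)^2\frac{F(x)}{F(v)}\ge2\vartheta(x)\vartheta(v).$$
This gives
$$(ct-Cq_Q)\sum_x\vartheta(x)^2\le\frac12\sum_{x,v}k_\ell(v-x)\big(\vartheta(v)-\vartheta(x)\big)^2\le CA^{-\alpha}t\sum_x\vartheta(x)^2.$$
Fixing $A$ large, we obtain $q_Q\ge ct$.

Here $\Psi_z=\sum_{b\in Q}W(z,b)\sigma_b$, with $0\le W(z,b)\le P_r(z-b)$. The inequality $G_Q\le G^0_Q+WG_Q$ gives
$$\langle\sigma_z\Psi_z\rangle_Q\le\langle\Psi_z^2\rangle_Q+Cr^{\alpha-d},$$
and $r^{\alpha-d}=o(t)$. Taking $z$ that realizes $q_Q$, we find weights $W(b)=W(z,b)$ such that
$$0\le W\le Cr^{-d},\qquad\sum_bW(b)\le C,\qquad\Big\langle\Big(\sum_{b\in Q}W(b)\sigma_b\Big)^2\Big\rangle_Q\ge ct.\tag{6.1}$$

*Step 2.* Fix linearly independent lattice vectors $v_1,\dots,v_d$ in the open cone $\{v:|v-|v|e|<\kappa|v|\}$. Translation by any $v_j$ increases $\delta$. For a lattice point $z\in B(y,\ell)$ and $i\in\{0,1,\dots\}^d$, put
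$$z_i=z+\lceil4A\ell\rceil\sum_ji_jv_j,\qquad X_i=\sum_{b\in Q}W(b)\sigma_{z_i+b}.$$
The blocks $z_i+Q$ are disjoint subsets of $\Lambda$. Points of blocks $i\ne i'$ are within distance $C\ell|i-i'|$ of each other.

We now lower the interaction, which by Griffiths' inequalities can only decrease $\langle X_0\rangle$. We keep the couplings inside each block and discard all sites outside the blocks. By (6.1), we may replace the couplings between blocks, and the field, by the terms
$$c\,r^{2d}\ell^{-d-\alpha}|i-i'|^{-d-\alpha}X_iX_{i'}\qquad\text{and}\qquad c\,hr^dX_i .$$
The result is a pair ferromagnet in the variables $X_i$, whose single-spin law is symmetric with second moment $2b^2\ge ct$.

Apply Lemma 6.1 to finitely many blocks and pass to the limit. We get $\langle X_0\rangle_\Lambda\ge b\langle\sigma_0\rangle'$, where $\langle\cdot\rangle'$ is an Ising model on $\{0,1,\dots\}^d$ in a positive field. Its couplings are $K|i-i'|^{-d-\alpha}$, with
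$$K\ge c\,t\,r^{2d}\ell^{-d-\alpha}=c\,\ell^{(d-2\alpha)/2}.$$
For $K$ large, $\langle\sigma_0\rangle'\ge c$ for every positive field. This follows from the Peierls argument in a quadrant when $d\ge2$. When $d=1$, it follows from Dyson's comparison with the hierarchical model [Dy]; see also [JOP].

Thus $\sum_bW(b)m_\Lambda(z+b)\ge c\sqrt t$ for small $t$. Sum over $z\in B(y,\ell)$ and use $\sum_bW(b)\le C$. ∎

**Proof of Theorem 1.3.** Take $F=m_\Lambda$ and $f=h\mathbf 1_\Lambda$, with $\varepsilon_0$ small so that $\xi$ is large.

In Proposition 4.1 with $R=c_1\xi$, we have $\mathcal M\le C(m(\beta,h)+h\xi^\alpha)\le CM$ by Proposition 1.2. This gives the upper bound.

For the lower bound, use Proposition 5.1 with $x_0=x$ and $R=\xi$. Clearly $\mathcal N\ge h\xi^\alpha$. If $t\le h^{2/3}$, then $M\le Ch\xi^\alpha$ and we are done.

If $t>h^{2/3}$, then $\xi\le\ell\le C\xi$. Apply Proposition 6.2 at $y=x+(A/\kappa+3A+3)\ell e$. The ball $B(y,3A\ell)$ misses $B(x,3\xi)$, and $p_\xi(\cdot-x)\ge c\ell^{-d}$ on it. Hence $\mathcal N\ge c\sqrt t$ as well, and so $\mathcal N\ge cM$. ∎

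**Proof of Corollary 1.5.** By homogeneity, $\pi_\xi(x)\asymp\xi^{-\gamma}$ for fixed $x$ and large $\xi$. The first two statements follow from Theorem 1.3 by letting $h\downarrow0$ and by setting $t=0$, respectively. For the third, GHS and monotone convergence give $\sum_yG_\Lambda(x,y)=\lim_{h\downarrow0}m_\Lambda(x)/h$ when $t<0$. ∎

## 7. Two-point function estimates

**Proof of Theorem 1.4.** Now $t=h=0$ and $\xi=\infty$. Put $R=|x-y|/10$. If $R<R_1\vee R_2\vee1$, both sides are comparable to $1$, by Griffiths' inequalities and (3.2). So assume $R\ge R_1\vee R_2\vee1$.

First take $f=\mathbf 1_{\Lambda\cap B(y,3R)}$. Theorem 1.1(ii) gives $G_\Lambda f\le CR^\alpha$ everywhere. Propositions 4.1 and 5.1, centered at $y$, then show that
$$I:=\sum_{v\in\Lambda\cap B(y,3R)}G_\Lambda(v,y)\asymp R^\alpha\pi_R(y).\tag{7.1}$$

Next take $f=\mathbf 1_{\{y\}}$ and $F=G_\Lambda(\cdot,y)$, with center $x$. The balls $B(x,3R)$ and $B(y,3R)$ are disjoint. So in Proposition 5.1 we have $\mathcal N\ge cR^{-d}I$, and (7.1) gives the lower bound.

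Proposition 4.1 gives
$$G_\Lambda(x,y)\le C\pi_R(x)\Big(R^{-d}I+\sup_{|v-y|\ge3R}G_\Lambda(v,y)\Big).\tag{7.2}$$
The bracket is at most $CR^{\alpha-d}$ by Theorem 1.1(ii). Therefore
$$G_\Lambda(x,y)\le C|x-y|^{\alpha-d}\pi_{|x-y|}(x)$$
for all distinct $x,y\in\Lambda$. Applied to the pair $(y,v)$, this bounds the supremum in (7.2) by $CR^{\alpha-d}\pi_R(y)$. Substituting this and (7.1) into (7.2) proves the upper bound. ∎

## References

[A] M. Aizenman, Geometric analysis of $\phi^4$ fields and Ising models. *Comm. Math. Phys.* 86 (1982).

[ABF] M. Aizenman, D. J. Barsky and R. Fernández, The phase transition in a general class of Ising-type models is sharp. *J. Stat. Phys.* 47 (1987).

[ADS] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization. *Comm. Math. Phys.* 334 (2015).

[AF1] M. Aizenman and R. Fernández, On the critical behavior of the magnetization in high-dimensional Ising models. *J. Stat. Phys.* 44 (1986).

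[AF2] M. Aizenman and R. Fernández, Critical exponents for long-range interactions. *Lett. Math. Phys.* 16 (1988).

[AG] M. Aizenman and R. Graham, On the renormalized coupling constant and the susceptibility in $\phi^4_4$ field theory and the Ising model in four dimensions. *Nucl. Phys. B* 225 (1983).

[BB] R. Bañuelos and K. Bogdan, Symmetric stable processes in cones. *Potential Anal.* 21 (2004).

[BJO] N. Berger, A. Johansson and A. Öberg, Equality of the critical inverse temperatures for the one- and two-sided Dyson models. arXiv:2512.17451.

[B] K. Bogdan, The boundary Harnack principle for the fractional Laplacian. *Studia Math.* 123 (1997).

[BBC] K. Bogdan, K. Burdzy and Z.-Q. Chen, Censored stable processes. *Probab. Theory Relat. Fields* 127 (2003).

[BBy] K. Bogdan and T. Byczkowski, Potential theory for the $\alpha$-stable Schrödinger operator on bounded Lipschitz domains. *Studia Math.* 133 (1999).

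[BKK] K. Bogdan, T. Kulczycki and M. Kwaśnicki, Estimates and structure of $\alpha$-harmonic functions. *Probab. Theory Relat. Fields* 140 (2008).

[Ca] J. L. Cardy, Critical behaviour at an edge. *J. Phys. A* 16 (1983).

[CH] S. Chatterjee and J. Hanson, Restricted percolation critical exponents in high dimensions. *Comm. Pure Appl. Math.* 73 (2020).

[CKS] Z.-Q. Chen, P. Kim and R. Song, Global heat kernel estimates for $\Delta+\Delta^{\alpha/2}$ in half-space-like domains. *Electron. J. Probab.* 17 (2012).

[Di] H. W. Diehl, The theory of boundary critical phenomena. *Int. J. Mod. Phys. B* 11 (1997).

[DMPS] H. Duminil-Copin, A. Markar, R. Panis and G. Slade, A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438.

[DP] H. Duminil-Copin and R. Panis, An alternative approach for the mean-field behaviour of weakly self-avoiding walks in dimensions $d>4$. Preprint, 2024.

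[Dy] F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet. *Comm. Math. Phys.* 12 (1969).

[FFS] R. Fernández, J. Fröhlich and A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory*. Springer, 1992.

[FMN] M. E. Fisher, S.-k. Ma and B. G. Nickel, Critical exponents for long-range interactions. *Phys. Rev. Lett.* 29 (1972).

[FILS] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity I. *Comm. Math. Phys.* 62 (1978).

[FP] J. Fröhlich and C.-E. Pfister, Semi-infinite Ising model I, II. *Comm. Math. Phys.* 109 and 112 (1987).

[GLMX] H. Ge, X. Li, W. Mei and A. Xia, The semi-infinite Ising model revisited: sharpness of the surface phase transition and exponential decay of truncated correlations off criticality. arXiv:2612.03704.

[H] T. Hutchcroft, Critical long-range percolation I: High effective dimension. Preprint, 2025.

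[J] T. Jakubowski, The estimates for the Green function in Lipschitz domains for the symmetric stable processes. *Probab. Math. Statist.* 22 (2002).

[JOP] A. Johansson, A. Öberg and M. Pollicott, Phase transitions in long-range Ising models and an optimal condition for factors of $g$-measures. arXiv:1611.04547.

[L] E. H. Lieb, A refinement of Simon's correlation inequality. *Comm. Math. Phys.* 77 (1980).

[MSW] J. Madrid, B. Simon and D. R. Wells, Comparison of Ising models under change of a priori measure. *J. Math. Phys.* 63 (2022).

[MW] B. M. McCoy and T. T. Wu, Theory of Toeplitz determinants and the spin correlations of the two-dimensional Ising model IV. *Phys. Rev.* 162 (1967).

[P] R. Panis, Triviality of the scaling limits of critical Ising and $\varphi^4$ models with effective dimension at least four. arXiv:2309.05797.

[PS] R. Panis and B. Schapira, On reversing the Simon–Lieb inequality in high-dimensional percolation. arXiv:2605.30299.

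[S] B. Simon, Correlation inequalities and the decay of correlations in ferromagnets. *Comm. Math. Phys.* 77 (1980).
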